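\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\newcommand{\ep}{\varepsilon}
\newcommand{\bd}{{\partial\Omega}}
\newcommand{\RR}{\mathbb R}
\newcommand{\nn}{\mathfrak n}
\newcommand{\err}{\mathfrak e}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\title{The maximal number of bubbles and the classification of solutions
for an exponential biharmonic Neumann problem in dimension four}
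\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study, as $\ep\to0$, the solution set of
\[
\Delta^2u+u=0\quad\text{in }\Omega\subset\RR^4,\qquad
\partial_\nu u=0,\quad \partial_\nu\Delta u=-\ep he^{24\pi^2u}\quad\text{on }\bd .
\]
Solutions with a fixed number $m$ of boundary bubbles were found by Chen, Chen and
Deng. We construct them for all $m\le(1/\gamma^*-o(1))|\log\ep|$, and we show that
no solution has mass above $(1/\gamma+o(1))|\log\ep|$. Here $\gamma$ and $\gamma^*$ are
the energy and the supremum of the potential of an equilibrium measure. The two constants
agree for balls and for all large dilates of any domain. Conversely, every solution whose
mass or Morse index is at most $c|\log\ep|$ is either the small solution or a
multi-bubble solution. For generic $h$ this gives the exact number of solutions of each
Morse index.

\vspace{.2cm}
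\emph{\bfseries Keywords:} Biharmonic equation, Lyapunov--Schmidt reduction, equilibrium
measure, mass quantization, Morse index

\vspace{.2cm}
\emph{\bfseries 2020 Mathematics Subject Classification:} 35J30, 35B44, 35B40, 31C15
\end{abstract}

\section{Introduction}
This paper describes the solutions, for small $\ep>0$, of
\begin{equation}\label{P}
\begin{cases}
\Delta^2u+u=0&\text{in }\Omega,\\
\partial_\nu u=0&\text{on }\bd,\\
\partial_\nu\Delta u=-\ep h(x)e^{24\pi^2u}&\text{on }\bd .
\end{cases}
\end{equation}
The domain $\Omega\subset\RR^4$ is bounded and smooth, $\nu$ is its exterior unit normal,
and the weight $h\in C^5(\bd)$ is positive. Put $\beta=24\pi^2$ and $\Lambda=|\log\ep|$.
A solution is a critical point of
\[
\frac12\int_\Omega\bigl((\Delta u)^2+u^2\bigr)\,dx-\frac\ep\beta\int_\bd he^{\beta u}\,d\sigma
\qquad\text{on }\{u\in H^2(\Omega):\partial_\nu u=0\}.
\]
We write $\ind(u)$ for its Morse index. Its \emph{density} and \emph{mass} are
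\[
\rho=\ep he^{\beta u}|_\bd,\qquad M=\int_\bd\rho\,d\sigma .
\]

For the planar equation $-\Delta u=\ep he^u$, sequences of bounded mass are well
understood. Quantization and pointwise estimates are due to Nagasaki and
Suzuki~\cite{NS}, Brezis and Merle~\cite{BM}, Li and Shafrir~\cite{LS} and Li~\cite{Li}.
The Morse index and local uniqueness were studied in~\cite{GGOS,BJLY}.
Solutions with a fixed number of bubbles were built by D\'avila, del Pino and
Musso~\cite{DDM} for an exponential Neumann condition in the plane, and
in~\cite{BDOP,CMM} for fourth order equations. When the mass diverges, concentration
along curves can occur~\cite{PV,KPV}. The question of how many peaks a solution can have
was studied for the Lin--Ni--Takagi problem by Lin, Ni and Wei~\cite{LNW}, and the
optimal order there was found by Ao, Wei and Zeng~\cite{AWZ}.

The closest work is that of Chen, Chen and Deng~\cite{CCD}. For each \emph{fixed} $m$
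they constructed $m$-bubble solutions of \eqref{P} near the stable critical sets and the
minima of an interaction function. At a nondegenerate critical point they computed the
Morse index, and proved uniqueness among solutions which are assumed to lie within
$O(\ep^{1/3}\Lambda^2)$ of their ansatz. Two questions remain. For a given $\ep$, how
large can $m$ be? And which solutions are of this form? We address both.

We first recall the boundary formulation from \cite[Section~2.1]{CCD}. Let $\mathcal Ef$
solve $\Delta^2\mathcal Ef+\mathcal Ef=0$ with $\mathcal Ef=f$ and
$\partial_\nu\mathcal Ef=0$ on $\bd$, and let $\mathcal Pf=-\partial_\nu\Delta\mathcal Ef$.
Then $\mathcal P$ is a self-adjoint classical elliptic pseudodifferential operator with
principal symbol $2|\zeta|^3$, and
\[
\av{\mathcal Pf,f}=\int_\Omega\bigl((\Delta\mathcal Ef)^2+(\mathcal Ef)^2\bigr)\,dx
\asymp\|f\|_{H^{3/2}}^2 .
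\]
We denote by $K$ both the operator $\beta\mathcal P^{-1}$ and its kernel
\[
K(x,y)=-6\log|x-y|+R(x,y),\qquad x,y\in\bd,
\]
where $|x-y|$ is the distance in $\RR^4$. The trace of a solution lies in $H^{3/2}$, so
$\rho\in L^p$ for all $p<\infty$, and then $\rho\in C^2$. Problem \eqref{P} is equivalent to
\begin{equation}\label{eq}
\rho=\ep he^{K\rho},\qquad \beta u=\mathcal E(K\rho).
\end{equation}
By the contraction principle, for small $\ep$ there is exactly one solution with
$\|\rho\|_\infty\le1$. We call it the \emph{small solution}. Its density is $O(\ep)$,
so its index is $0$.

Let $\mathcal M_m$ be the set of $m$-tuples $\xi$ of distinct points of $\bd$. On it we define
\begin{gather}
F_m(\xi)=\sum_{i<j}K(\xi_i,\xi_j)+\sum_i\Bigl(\tfrac12R(\xi_i,\xi_i)+\log h(\xi_i)\Bigr),\notag\\
\delta_i^3=\frac{\pi^2}4\,\ep h(\xi_i)\exp\Bigl(R(\xi_i,\xi_i)+\sum_{j\ne i}K(\xi_i,\xi_j)\Bigr).
\label{scale}
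\end{gather}
Up to constant factors these are the interaction function and the scales of \cite{CCD}. Set
\[
q_{\delta,p}(x)=\frac4{\pi^2}\frac{\delta^3}{(\delta^2+|x-p|^2)^3},\qquad
q_\xi=\sum_{i=1}^mq_{\delta_i,\xi_i},\qquad W_\xi=Kq_\xi .
\]

\begin{definition}
A solution $u$ is an \emph{$m$-bubble solution} with centers $\xi\in\mathcal M_m$ if
$|\xi_i-\xi_j|\ge\Lambda^{-3}$ for $i\ne j$ and
\[
\err(u,\xi):=\max_i\delta_i+\|\beta u-W_\xi\|_{L^\infty(\bd)}+\|\rho-q_\xi\|_{L^1(\bd)}
\le\Lambda^{-10}.
\]
\end{definition}

Let $\mu_*$ be the probability measure on $\bd$ which minimizes $\iint K\,d\mu\,d\mu$, and let
\[
\gamma=\iint K\,d\mu_*\,d\mu_*,\qquad \gamma^*=\sup_\bd K\mu_* .
\]
These constants depend only on $\Omega$, and $0<\gamma\le\gamma^*<\infty$
(Lemma~\ref{equil}). They govern the range of $m$.

\begin{theorem}\label{T1}
There is $C_0=C_0(\Omega,h)$ such that the following hold for all small $\ep$.
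\begin{itemize}
\item[(i)] For every integer $m$ with
\[
1\le m\le\frac\Lambda{\gamma^*}-C_0\sqrt\Lambda\log\Lambda,
\]
problem \eqref{P} has an $m$-bubble solution with
$\err(u,\xi)+F_m(\xi)-\min F_m\le C_0e^{-\sqrt\Lambda/C_0}$.
\item[(ii)] Every solution of \eqref{P} satisfies $M\le\Lambda/\gamma+C_0\log\Lambda$.
\end{itemize}
\end{theorem}

Let $m_*(\ep)$ be the largest $m$ for which an $m$-bubble solution exists.

\begin{corollary}\label{C1}
In every domain, $m_*(\ep)\asymp|\log\ep|$. Moreover:
\begin{itemize}
\item[(i)] If $\mathcal P1\ge0$, then $\gamma=\gamma^*$ and
\[
m_*(\ep)=\frac{\Lambda}{24\pi^2}\int_\bd\mathcal P1\,d\sigma+O(\sqrt\Lambda\log\Lambda).
\]
The hypothesis holds for balls, and for all large dilates of any smooth bounded domain.
\item[(ii)] If $\mathcal P1$ takes a negative value, then $\limsup_{\ep\to0}m_*/\Lambda<1/\gamma$.
\item[(iii)] In every domain, $1/\gamma^*$ is the best constant for nearly minimizing
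centers: if $\ep_n\to0$ and there are $m_n$-bubble solutions with
$F_{m_n}(\xi^n)\le\min F_{m_n}+o(m_n^2)$, then $\limsup m_n/\Lambda_n\le1/\gamma^*$.
\end{itemize}
\end{corollary}

The next theorem goes in the opposite direction. It assumes neither a uniform bound on the
mass nor closeness to an ansatz.

\begin{theorem}\label{T2}
\begin{itemize}
\item[(i)] There are $c_0,C>0$ such that, for small $\ep$, every solution with
$M\le c_0\Lambda$ or $\ind(u)\le c_0\Lambda$ is either the small solution or an
$m$-bubble solution for some $m\ge1$. In the latter case
\[
\min_{i\ne j}|\xi_i-\xi_j|\ge\frac{c_0}{m^2},\qquad
|M-m|+\err(u,\xi)\le e^{Cm}\ep^{1/3}\Lambda,\qquad
|\nabla F_m(\xi)|\le e^{Cm}\ep^{1/6}.
\]
\item[(ii)] Let $u_n$ be any solutions with $\ep_n\to0$. Along a subsequence,
$\Lambda_n^{-1}\rho_n\,d\sigma$ converges weakly to a finite measure $\mu$ with $K\mu\le1$.
If $\sup K\mu<1$, then for large $n$ in this subsequence $u_n$ is the small solution or an
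$m_n$-bubble solution.
\end{itemize}
\end{theorem}

If $\Omega$ is a ball and $h=1$, then \eqref{eq} has a constant solution with
$K\rho=\gamma M=\Lambda+\log\Lambda+O(1)$. It has no bubbles, and its limit measure satisfies
$K\mu\equiv1$. Hence the order $\Lambda$ of the mass in Theorem~\ref{T2}(i), the
threshold $1$ in Theorem~\ref{T2}(ii), and the order of the remainder in Theorem~\ref{T1}(ii)
cannot be improved.

Combining Theorem~\ref{T2} with the local results of \cite{CCD}, we can count solutions.
Let $\mathcal Z_m$ be the set of critical points of $F_m$ modulo permutations.

\begin{theorem}\label{T3}
Fix $m\ge1$ and suppose that all critical points of $F_m$ are nondegenerate. Then
$\mathcal Z_m$ is finite, and for small $\ep$ problem \eqref{P} has exactly
$\#\mathcal Z_m$ solutions with $|M-m|\le\frac12$. If the hypothesis holds for every $m$,
as it does for generic $h$, then for each fixed $k\ge1$ and small $\ep$ the number of
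solutions of Morse index $k$ is exactly
\[
\sum_{k/4\le m\le k}\#\{\xi\in\mathcal Z_m:\ind D^2F_m(\xi)=4m-k\}.
\]
\end{theorem}

Two points are left open. We do not determine the limit of $m_*/\Lambda$ when
$\mathcal P1$ changes sign, and we do not classify the solutions with $\sup K\mu=1$.

The reduction follows the scheme of \cite{DDM,CCD}, and we maximize the reduced energy as
in \cite{LNW,CCD}. When $m\asymp\Lambda$ the centers accumulate and the scales need not be
comparable. The linear estimate survives because the bubbles interact only through their
masses, and the dilation mode determines these masses (Lemma~\ref{model}).
For the classification we use a Pohozaev identity, symmetrized as in the work of Senba and
Suzuki~\cite{SS}. We test it with the gradient of a convex function, a device familiar from
Morawetz estimates, and obtain a bound for the mass of small balls (Lemma~\ref{frost}).
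A second test field then gives two-sided pointwise bounds for every solution
(Lemma~\ref{dini}).

Section~\ref{S2} collects estimates for the kernel and for the ansatz, and
Section~\ref{S3} contains the reduction. Theorem~\ref{T1} and Corollary~\ref{C1} are proved
in Section~\ref{S4}, and Theorems~\ref{T2} and~\ref{T3} in Section~\ref{S5}.

The constants $c,C>0$, and those implicit in $O(\cdot)$ and $\asymp$, depend only on
$\Omega$ and $h$. In particular they do not depend on $m$. Unlabelled integrals and norms
are over $\bd$, and $B_r(x)=\{y\in\bd:|y-x|<r\}$. We fix a smooth function
$0\le\chi\le1$ equal to $1$ on $[0,1]$ and to $0$ on $[\frac32,\infty)$.

\section{Preliminaries and approximate solutions}\label{S2}

\subsection{The Green kernel and the equilibrium measure}
Let $K_0$ be the kernel of $12\pi^2(1-\Delta_\bd)^{-3/2}$. A finer expansion of $K$ than
the following one is given in \cite[Proposition~2.3]{CCD}.

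\begin{lemma}\label{kernel}
The functions $R$ and $K-K_0$ are symmetric and Lipschitz on $\bd\times\bd$, and
$|\nabla^2K|\le C|x-y|^{-2}$. The function $R_0(p)=R(p,p)$ is $C^1$. For a tangent vector
field $X$, $p\in\bd$ and $x\ne y$,
\begin{equation}\label{diag}
\bigl(X(x)\cdot\nabla_x+X(y)\cdot\nabla_y\bigr)R(x,y)=X(p)\cdot\nabla R_0(p)
+O\bigl(\|X\|_{C^1}(|x-p|+|y-p|)^{1/2}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Both $K$ and $K_0$ are symmetric kernels of classical operators with principal symbol
$12\pi^2|\zeta|^{-3}$; for $K_0$ see \cite{See}. In a chart let $s$ be the midpoint and $z$
the difference of the two variables. By the standard expansion \cite[Chapter~7]{Tay}, such
a kernel satisfies the stated bound on second derivatives and has the form
\[
-6\log|z|_{g(s)}+b(s,z)+l(s,z)\log|z|+E .
\]
Here $g$ is the induced metric, $b$ is smooth for $z\ne0$ and homogeneous of degree one in
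$z$, $l$ is linear in $z$, and $E\in C^{1,1/2}$. Symmetry under $z\mapsto-z$ forces $l=0$.
Also $\log(|x-y|/|z|_{g(s)})$ is $C^{1,1}$. So the kernel plus $6\log|x-y|$ is the sum of
$b$ and a $C^{1,1/2}$ function. Finally, $b$ is Lipschitz, vanishes on the diagonal, and its
derivative in \eqref{diag} is $O(\|X\|_{C^1}|z|)$.
\end{proof}

If $\|f\|_\infty\le e^{C\Lambda}$, then splitting the integral at
$|x-y|=e^{-(C+1)\Lambda}$ gives
\begin{equation}\label{log}
\sup_x\int|K(x,y)|^k|f(y)|\,d\sigma(y)\le C'\Lambda^k\|f\|_1+\ep,\qquad k=1,2 .
\end{equation}

Let $P_t$ be the heat semigroup of $\bd$, with kernel $p_t$. It preserves positivity and
mass. For $0<t\le1$ we have $p_t\le Ct^{-3/2}$ and
$\int p_t(x,y)|x-y|\,d\sigma(y)\le C\sqrt t$. Put $K_t=P_{t/2}KP_{t/2}$. This is a smooth
positive semidefinite kernel.

\begin{lemma}\label{heat}
For $0<t\le1$, the following inequalities between kernels hold:
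\[
|K_t-P_tK|\le C\sqrt t,\qquad -C\le K_t\le3|\log t|+C,\qquad
K-\frac{C\sqrt t}{|x-y|}\le K_t\le K+C\sqrt t .
\]
\end{lemma}
\begin{proof}
Since $K_0$ commutes with $P_t$ and $K-K_0$ is Lipschitz, both $K_t$ and $P_tK$ equal
$P_tK_0+(K-K_0)+O(\sqrt t)$. This gives the first bound. The second follows from $K\ge-C$,
$p_t\le Ct^{-3/2}$ and $-\log|z-y|\le\frac12|\log t|+\log^+(\sqrt t/|z-y|)$.
The formula $K_0=c\int_0^\infty s^{1/2}e^{-s}P_s\,ds$ gives $e^{-t}P_tK_0\le K_0$. Hence
$P_tK_0\le K_0+Ct(1+|\log t|)$, and $K_t\le K+C\sqrt t$. For the remaining bound, average
$K(z,y)\ge K(x,y)-C|z-x|/|x-y|$ against $p_t(x,z)$.
\end{proof}

\begin{lemma}\label{equil}
The minimizer $\mu_*$ exists and is unique, $0<\gamma\le\gamma^*<\infty$, and
$K\mu_*\ge\gamma$ almost everywhere. If $\mathcal P1\ge0$, then
$\gamma=\gamma^*=\beta/\int\mathcal P1$.
\end{lemma}
\begin{proof}
A minimizer exists by lower semicontinuity. By Frostman's theorem for lower
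semicontinuous symmetric kernels \cite{Fug}, $K\mu_*\le\gamma$ on $\supp\mu_*$, and
$K\mu_*\ge\gamma$ almost everywhere with respect to every measure of finite energy.
If $x'$ is a point of $\supp\mu_*$ nearest to $x$, then $|x'-y|\le2|x-y|$ on $\supp\mu_*$.
So $K\mu_*(x)\le\gamma+C$.

For every finite measure $\mu\ge0$, the definition of $\gamma$ gives
\begin{equation}\label{lower}
\av{K_t\mu,\mu}\ge\gamma\,\mu(\bd)^2 .
\end{equation}
If $\mu,\mu'$ are minimizers, then \eqref{lower}, Lemma~\ref{heat} and the parallelogram
law give $\av{K_t(\mu-\mu'),\mu-\mu'}\le C\sqrt t$. Letting $t\to0$ shows that $\mu=\mu'$.

For a smooth probability density $f$, the Cauchy--Schwarz inequality gives
$\beta\le\av{Kf,f}\int\mathcal P1$. With $f=P_{t/2}\mu_*$ and $t\to0$ we get
$\gamma\ge\beta/\int\mathcal P1>0$. If $\mathcal P1\ge0$, the probability density
$\mathcal P1/\int\mathcal P1$ has constant potential $\beta/\int\mathcal P1$, so it is $\mu_*$.
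\end{proof}

\subsection{The model bubble}
On $\RR^3$ let
\[
q_0=\frac4{\pi^2}(1+|y|^2)^{-3},\quad U=-3\log(1+|y|^2),\quad
z_0=\frac{1-|y|^2}{1+|y|^2},\quad z_k=\frac{2y_k}{1+|y|^2}\quad(1\le k\le3).
\]
Write $\av f=\int_{\RR^3}fq_0\,dy$ and $\|f\|_0=\av{f^2}^{1/2}$. The operator
$\mathscr Kf(y)=-6\av{\log|y-\cdot|\,f}$ is bounded and self-adjoint on $L^2(q_0\,dy)$.
Under stereographic projection the functions $1,2z_0,\dots,2z_3$ form an orthonormal basis
of the spherical harmonics of degree at most one. By \cite[Section~2.2]{CCD}, which uses the
Funk--Hecke computation of \cite{CL}, $\mathscr K1=U$ and the compression of $\mathscr K$ to
functions of mean zero has eigenvalues $6/(l(l+1)(l+2))$ on harmonics of degree $l\ge1$.
Differentiating $\mathscr K1=U$ along dilations and translations gives
\[
\mathscr Kz_0=1+z_0,\qquad \mathscr Kz_k=z_k\quad(1\le k\le3).
\]

\begin{lemma}\label{model}
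Let $f,g\in L^2(q_0\,dy)$ satisfy $f-\mathscr Kf=a+\sum_{k=1}^3c_kz_k+g$ with constants
$a,c_k$. Then
\[
|\av f|+\sum_{k=1}^3|c_k|\le C\|g\|_0,\qquad
\|f\|_0\le C\Bigl(\|g\|_0+|a|+\sum_{k=1}^3|\av{fz_k}|\Bigr).
\]
If $g=0$, then $f\in\operatorname{span}\{z_0,\dots,z_3\}$.
\end{lemma}
\begin{proof}
Testing with $z_0$ and $z_k$ gives $\av f=-\av{gz_0}$ and $c_k=-4\av{gz_k}$. Write
$f=\av f+\sum_{k=0}^3b_kz_k+f'$ with $f'$ orthogonal to $1,z_0,\dots,z_3$. Testing with $f'$ gives
$\frac34\|f'\|_0^2\le\av f\av{Uf'}+\av{gf'}$, so $\|f'\|_0\le C\|g\|_0$. Testing with $1$
gives $b_0=\av f(1-\av U)-\av{Uf'}-a-\av g$. Finally $b_k=4\av{fz_k}$ for $1\le k\le 3$.
\end{proof}

\subsection{Nearly minimizing configurations}
For $\xi\in\mathcal M_m$ let
$\mathcal C_i=\{x\in\bd:|x-\xi_i|\le|x-\xi_j|\text{ for all }j\}$.

\begin{lemma}\label{fekete}
Let $m\ge2$ and $F_m(\xi)\le\min F_m+2$. Then $|\xi_i-\xi_j|\ge c/m$ for $i\ne j$, and
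\[
\sum_{j\ne i}K(x,\xi_j)\le\gamma^*m+C\sqrt m\log m\qquad\text{for }x\in\mathcal C_i .
\]
\end{lemma}
\begin{proof}
Moving $\xi_i$ to any point $z$ shows that
$\sum_{j\ne i}K(\xi_i,\xi_j)\le\sum_{j\ne i}K(z,\xi_j)+C$. Average against $p_t(\xi_i,z)$
with $t=m^{-2}$. By Lemma~\ref{heat}, $\sum_{j\ne i}(K-K_t)(\xi_i,\xi_j)\le C$, and each term
is at least $-C/m$. So $K(\xi_i,\xi_j)\le6\log m+C$, which is the first claim.

Now take $t=m^{-4}$ and let $\omega$ be the sum of the Dirac masses at the $\xi_j$.
Averaging $F_m$ against $\mu_*^{\otimes m}$ gives $\min F_m\le\frac12\gamma m^2+Cm$.
By Lemma~\ref{heat},
\[
\av{K_t\omega,\omega}\le\gamma m^2+Cm\log m,\qquad \av{K_t\mu_*,\mu_*}\le\gamma+Cm^{-2}.
\]
Apply \eqref{lower} to $\omega+m\mu_*$. The parallelogram law shows that
$\eta=\omega-m\mu_*$ satisfies $\av{K_t\eta,\eta}\le Cm\log m$. By the Cauchy--Schwarz
inequality,
\[
|K_t\eta(x)|^2\le K_t(x,x)\av{K_t\eta,\eta}\le Cm\log^2m .
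\]
Hence $K_t\omega\le\gamma^*m+C\sqrt m\log m$ on $\bd$. For $x\in\mathcal C_i$ and $j\ne i$
we have $|x-\xi_j|\ge c/m$, so $K(x,\xi_j)\le K_t(x,\xi_j)+C/m$. Since $K_t(x,\xi_i)\ge-C$,
the second claim follows.
\end{proof}

\subsection{The approximate solution}\label{ansatz}
Fix a small $r_*\le1$. Near $p\in\bd$ we use the graph chart $\psi(y)=p+y+\kappa(y)\nu(p)$,
where $y\in T_p\bd\cong\RR^3$, $|y|<4r_*$, and $\kappa$ vanishes to second order at $0$.
We may assume that $|y|\le|\psi(y)-p|\le1.1|y|$ and that the chart covers $B_{4r_*}(p)$.
At $x=\psi(\delta y)$,
\begin{equation}\label{chart}
\delta^3q_{\delta,p}(x)=q_0(y)\bigl(1+O(\delta^2|y|^2)\bigr),\qquad
d\sigma=\delta^3\bigl(1+O(\delta^2|y|^2)\bigr)\,dy .
\end{equation}
In particular $\int q_{\delta,p}=1+O(\delta^2)$. Also
\begin{equation}\label{Rt}
K(\psi(y),\psi(z))=-6\log|y-z|+\widetilde R(y,z),\qquad
|\widetilde R(y,z)-\widetilde R(y,0)|\le C|z|,
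\end{equation}
with $\widetilde R$ symmetric. Indeed, $\widetilde R=R(\psi(y),\psi(z))-3\log(1+s^2)$, where
$s=(\kappa(y)-\kappa(z))/|y-z|$ is $O(|y|+|z|)$ and has bounded $z$-gradient for $|z|\le|y|/2$.

\begin{lemma}\label{expand}
Uniformly in $x,p\in\bd$ and small $\delta$,
\[
Kq_{\delta,p}(x)=-3\log(\delta^2+|x-p|^2)+R(x,p)+O(\delta).
\]
\end{lemma}
\begin{proof}
We have $\int|z-p|q_{\delta,p}(z)\,d\sigma(z)\le C\delta$, and $q_{\delta,p}\le C\delta^3$ at a
fixed distance from $p$. This proves the claim when $|x-p|\ge r_*$. If $x=\psi(y)$ with
$|y|<r_*$, then \eqref{chart}, \eqref{Rt} and $\mathscr K1=U$ give
$Kq_{\delta,p}(x)=-3\log(\delta^2+|y|^2)+\widetilde R(y,0)+O(\delta)$.
Since $|x-p|^2=|y|^2(1+O(|y|^2))$, this differs from the stated expression by $O(\delta)$.
\end{proof}

From here to the end of Section~\ref{S3}, $m$ is in the range of Theorem~\ref{T1}(i) and
$\xi$ lies in the open set
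\[
\mathcal D=\{\xi\in\mathcal M_m:F_m(\xi)<\min F_m+2\}.
\]
Put $\tau=e^{-\sqrt\Lambda}$. If $C_0$ is large, then Lemma~\ref{fekete}, \eqref{scale} and
$K\ge-C$ give
\begin{equation}\label{adm}
\ep\exp\sum_{j\ne i}K(x,\xi_j)\le\tau\quad\text{on }\mathcal C_i,\qquad
e^{-C\Lambda}\le\delta_i^3\le C\tau .
\end{equation}
We write $\nn$ for any positive quantity bounded by $Ce^{-c\sqrt\Lambda}$. Such a quantity
absorbs every fixed power of $\Lambda$, and hence of $m$.

Abbreviate $q_i=q_{\delta_i,\xi_i}$, $q=q_\xi$, $W=W_\xi$ and $\varrho=\ep he^W$. Let
$\psi_i$ be the chart at $\xi_i$, with orthonormal tangent frame $e_{i1},e_{i2},e_{i3}$. Set
\begin{gather*}
Q_{ik}=q_i\,\frac{2\delta_i(x-\xi_i)\cdot e_{ik}}{\delta_i^2+|x-\xi_i|^2},\\
A_{ii}=-6\log\delta_i+R_0(\xi_i),\qquad A_{ij}=K(\xi_i,\xi_j)\quad(i\ne j).
\end{gather*}
Then $|Q_{ik}|\le q_i$ and $|A_{ij}|\le C\Lambda$. Let $L=\tau^{-1/6}$. For a bounded function
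$\varphi$ on $\bd$, put $\varphi_{(i)}(y)=\varphi(\psi_i(\delta_iy))$ for $|y|\le L$, and
$\varphi_{(i)}=0$ elsewhere. Formula \eqref{tr2} below is a pointwise version of
\cite[Lemma~5.3]{CCD}.

\begin{proposition}\label{resid}
We have $\|\varrho-q\|_1\le\nn$ and $\|\varrho\|_\infty+\|q\|_\infty\le e^{C\Lambda}$.
If $\|\varphi\|_\infty\le1$, then
\begin{align}
\int q_j\varphi&=\av{\varphi_{(j)}}+O(\nn),\label{tr1}\\
\bigl(K(q_j\varphi)\bigr)_{(i)}&=A_{ij}\av{\varphi_{(j)}}
+\one_{i=j}\mathscr K\varphi_{(j)}+O(\nn)\qquad\text{on }\{|y|\le L\}.\label{tr2}
\end{align}
\end{proposition}
\begin{proof}
By Lemmas~\ref{fekete} and~\ref{expand}, on $\mathcal C_i$,
\[
\varrho(x)=(1+O(\nn))\,
\frac{\ep h(x)\exp\bigl(R(x,\xi_i)+\sum_{j\ne i}K(x,\xi_j)\bigr)}{(\delta_i^2+|x-\xi_i|^2)^3}.
\]
The numerator equals $4\delta_i^3/\pi^2$ at $\xi_i$, by \eqref{scale}. Its logarithm is
$Cm^2$-Lipschitz on $B_{\tau^{1/6}}(\xi_i)$, so $\varrho=(1+O(\nn))q_i$ on this ball. By
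\eqref{adm} the numerator is at most $C\tau$ on all of $\mathcal C_i$. So the integral of
$\varrho$ over the rest of $\mathcal C_i$ is $O(\tau^{1/2})$. The same holds for the integral
of $q_i$ outside the ball. This proves the first two assertions.

The part of $q_j$ outside $\psi_j(\{|z|\le\delta_jL\})$ has mass $O(L^{-3})$. By \eqref{log}
it contributes $O(\nn)$ to \eqref{tr1} and \eqref{tr2}. For $|y|,|z|\le L$ we have
\[
K(\psi_i(\delta_iy),\psi_j(\delta_jz))=A_{ij}-6\,\one_{i=j}\log|y-z|+O(\nn)
\]
by \eqref{Rt} and the separation of the centers. It remains to use \eqref{chart}.
\end{proof}

We have $(Q_{jl}/q_j)_{(j)}=z_l+O(\nn)$ on $\{|y|\le L\}$. So \eqref{tr1} and \eqref{tr2} yield
\begin{equation}\label{gram}
\begin{gathered}
(KQ_{jl})_{(i)}=\one_{i=j}z_l+O(\nn)\quad\text{on }\{|y|\le L\},\qquad
\int Q_{ik}KQ_{jl}=\tfrac14\one_{i=j}\one_{k=l}+O(\nn),\\
\int q_iKq_j=A_{ij}+\one_{i=j}\av U+O(\nn).
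\end{gathered}
\end{equation}

\section{Finite-dimensional reduction}\label{S3}

\subsection{The projected linear problem}
Give $\RR^{3m}$ the maximum norm, and define on $C(\bd)\times\RR^{3m}$
\[
\mathcal L(\phi,c)=\Bigl(\phi-K(q\phi)-\sum_{i,k}c_{ik}KQ_{ik},\
\Bigl(\int Q_{ik}\phi\Bigr)_{i,k}\Bigr).
\]

\begin{proposition}\label{linear}
For small $\ep$, the operator $\mathcal L$ is invertible and $\|\mathcal L^{-1}\|\le C\Lambda^4$.
\end{proposition}
\begin{proof}
Since $\mathcal L$ is a compact perturbation of the identity, an a priori bound suffices.
Let $\mathcal L(\phi,c)=(g,b)$. Put $S=\|\phi\|_\infty+|c|$ and $T=\|g\|_\infty+|b|$.
Define $g_i$ on $\RR^3$ by
\[
\phi_{(i)}-\mathscr K\phi_{(i)}=a_i+\sum_kc_{ik}z_k+g_i,\qquad
a_i=\sum_jA_{ij}\av{\phi_{(j)}}.
\]
For $|y|\le L$, \eqref{tr2} and \eqref{gram} give $|g_i|\le T+\nn S$. For $|y|>L$ the
definition gives $|g_i|\le C(m\Lambda+\log|y|)S$. Hence $\|g_i\|_0\le T+\nn S$. By
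\eqref{tr1}, also $|\av{\phi_{(i)}z_k}|\le T+\nn S$ for $1\le k\le3$.

The first estimate of Lemma~\ref{model} does not involve $a_i$. It gives
$|\av{\phi_{(i)}}|+|c|\le CT+\nn S$ for all $i$, and so $|a_i|\le C\Lambda^2T+\nn S$.
The second estimate then gives $\|\phi_{(i)}\|_0\le C\Lambda^2T+\nn S$. By the Cauchy--Schwarz
inequality, \eqref{log} and \eqref{tr1},
\[
\|\phi\|_\infty\le T+Cm\Lambda|c|+C\Lambda\sum_j\Bigl(\int q_j\phi^2\Bigr)^{1/2}
\le C\Lambda^4T+\nn S .
\]
Thus $S\le C\Lambda^4T$.
\end{proof}

\subsection{The nonlinear projected problem}
We look for $\phi$ and $c$ such that $w=W+\phi$ satisfies
\begin{equation}\label{proj}
w=K\Bigl(\ep he^w+\sum_{i,k}c_{ik}Q_{ik}\Bigr),\qquad \int Q_{ik}\phi=0\quad\text{for all }i,k .
\end{equation}

\begin{proposition}\label{nonlin}
For $\xi\in\mathcal D$, problem \eqref{proj} has a unique solution with
$\|\phi\|_\infty\le\Lambda^{-7}$. It satisfies $\|\phi\|_\infty+|c|\le\nn$. The function
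$w=w_\xi$ does not depend on the frames, and is $C^1$ in $\xi$ with values in $H^3(\bd)$.
\end{proposition}
\begin{proof}
The problem reads $\mathcal L(\phi,c)=(\mathcal N(\phi),0)$, where
\[
\mathcal N(\phi)=K\bigl[(\varrho-q)e^\phi+q(e^\phi-1-\phi)\bigr].
\]
By \eqref{log} and Proposition~\ref{resid}, $\|\mathcal N(0)\|_\infty\le\nn$ and
$\|\mathcal N'(\phi)\|\le\nn+C\Lambda^2\|\phi\|_\infty$ for $\|\phi\|_\infty\le1$.
Proposition~\ref{linear} and the contraction principle give existence, uniqueness and the
bound. The span of $Q_{i1},Q_{i2},Q_{i3}$ is independent of the frame, hence so is $w$.
The linearization at the solution is invertible. Using smooth local frames, the implicit
function theorem gives $C^1$ dependence in $C(\bd)\times\RR^{3m}$, and \eqref{proj} improves
this to $H^3$.
\end{proof}

\subsection{The reduced energy}
Let $I(w)=\frac12\av{K^{-1}w,w}-\ep\int he^w$ and $\Phi(\xi)=I(w_\xi)$.

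\begin{proposition}\label{energy}
There is a constant $C_{\ep,m}$ such that $\Phi=C_{\ep,m}-F_m+O(\nn)$ on $\mathcal D$.
At a critical point of $\Phi$ all the $c_{ik}$ vanish.
\end{proposition}
\begin{proof}
By \eqref{gram} and Proposition~\ref{resid},
$I(W)=\frac12\sum_{i,j}A_{ij}+\frac m2\av U-m+O(\nn)$. By \eqref{scale},
$\frac12\sum_{i,j}A_{ij}=m\Lambda-m\log(\pi^2/4)-F_m(\xi)$. Moreover,
\[
I(W+\phi)-I(W)=\int q\phi+\frac12\av{K^{-1}\phi,\phi}-\int\varrho(e^\phi-1)=O(\nn),
\]
because $K^{-1}\phi=\varrho e^\phi-q+\sum c_{ik}Q_{ik}$ has $L^1$ norm $O(\nn)$.

Let $D_{jl}$ be $\delta_j$ times the derivative with respect to $\xi_j$ in the direction
$e_{jl}$. By \eqref{scale} and Lemma~\ref{fekete}, $|D_{jl}\log\delta_i|\le Cm^2\delta_j\le\nn$
for every $i$. Direct differentiation then gives
\[
|D_{jl}q-3Q_{jl}|\le\nn\,q,\qquad |D_{jl}Q_{ik}|\le Cq_i .
\]
Differentiating the constraint in \eqref{proj}, we get
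$\int Q_{ik}D_{jl}\phi=-\int\phi\,D_{jl}Q_{ik}=O(\nn)$. So \eqref{proj} and \eqref{gram} give
\[
D_{jl}\Phi=\sum_{i,k}c_{ik}\int Q_{ik}D_{jl}(W+\phi)
=\sum_{i,k}c_{ik}\Bigl(\tfrac34\one_{i=j}\one_{k=l}+O(\nn)\Bigr).
\]
The matrix on the right has size $3m\le C\Lambda$, so it is invertible.
\end{proof}

\section{Existence of multi-bubble solutions and the maximal mass}\label{S4}

\begin{proof}[Proof of Theorem~\ref{T1}]
(i) Maximize $\Phi$ on the compact set $\{F_m\le\min F_m+1\}\subset\mathcal D$. By
Proposition~\ref{energy}, a maximum point $\xi$ satisfies $F_m(\xi)\le\min F_m+\nn$. It is
therefore interior, and $c=0$. So $\rho=\varrho e^\phi$ solves \eqref{eq}. The centers are
separated by Lemma~\ref{fekete}, and $\err(u,\xi)\le\nn$ by \eqref{adm} and
Propositions~\ref{resid} and~\ref{nonlin}.

(ii) For any solution, $K\rho=\Lambda+\log(\rho/h)$. Jensen's inequality gives
$P_t\log\rho\le\log(Ct^{-3/2}M)$. By Lemma~\ref{heat},
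\begin{equation}\label{jensen}
K_t\rho\le\Lambda+\log(2+M)+\tfrac32|\log t|+C+CM\sqrt t\qquad\text{on }\bd .
\end{equation}
Take $t=(2+M)^{-2}$, integrate against $\rho$ and use \eqref{lower}. We obtain
$\gamma M\le\Lambda+4\log(2+M)+C$, and the claim follows.
\end{proof}

\begin{lemma}\label{limit}
For any solutions with $\ep_n\to0$, a subsequence of $\Lambda_n^{-1}\rho_n\,d\sigma$ converges
weakly to a finite measure $\mu$, and $K\mu\le1$ everywhere.
\end{lemma}
\begin{proof}
The masses are bounded by Theorem~\ref{T1}(ii). For fixed $t$, \eqref{jensen} gives
$K_t\mu\le1+C\sqrt t$. Since $K$ is lower semicontinuous, $\liminf_{t\to0}K_t\ge K$.
Now apply Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
An $m$-bubble solution has $|M-m|\le\Lambda^{-10}+Cm\Lambda^{-20}$. So Theorem~\ref{T1} and
Lemma~\ref{equil} give $m_*\asymp\Lambda$ and the formula in (i).

For a ball, $\mathcal P1$ is a constant, which is positive because $\av{\mathcal P1,1}>0$.
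Next consider a dilate $s\Omega$ with $s$ large, and let $t$ be the distance to its boundary.
The function
\[
\zeta(t)=e^{-t/\sqrt2}\bigl(\cos(t/\sqrt2)+\sin(t/\sqrt2)\bigr)
\]
satisfies $\zeta''''+\zeta=0$, $\zeta(0)=1$, $\zeta'(0)=0$ and $\zeta'''(0)=\sqrt2$. For a small
fixed $c$, the difference $\eta=\mathcal E1-\chi(t/(cs))\zeta(t)$ lies in $H_0^2(s\Omega)$ and
satisfies $|\Delta^2\eta+\eta|\le C/s$. Test this equation with $\omega^2\eta$, where
$\omega=\exp(-b\sqrt{1+|x-x_0|^2})$ and $b>0$ is a small absolute constant. The terms containing
derivatives of $\omega$ are absorbed, and $\|\omega\eta\|_{H^2}\le C/s$ for every $x_0$.
Local $W^{4,p}$ estimates up to the boundary, which are uniform in $s\ge1$, give
$\|\eta\|_{C^3}\le C/s$. Hence $\mathcal P1=\sqrt2+O(1/s)>0$.

(ii) Suppose that $m_*/\Lambda\to1/\gamma$ along a sequence, and let $\mu$ be as in
Lemma~\ref{limit}. Then $\gamma\mu$ is a probability measure with potential at most $\gamma$,
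so it equals $\mu_*$. By Lemma~\ref{equil}, $K\mu_*=\gamma$ almost everywhere. Therefore
$\gamma\mathcal P1=\beta\mu_*\ge0$.

(iii) We may assume that $m_n/\Lambda_n\to a>0$. We have
$F_{m_n}(\xi^n)\le(\frac12\gamma+o(1))m_n^2$. Truncating $K$ shows that every weak limit of
the empirical measures of the $\xi^n$ has energy at most $\gamma$, and so equals $\mu_*$.
Hence $\mu=a\mu_*$, and $a\gamma^*\le1$ by Lemma~\ref{limit}.
\end{proof}

\section{Qualitative properties of arbitrary solutions}\label{S5}

\subsection{The mass of small balls}
Let $\rho$ be any solution of \eqref{eq}. Write $\bar M=2+M$ and $M_x(r)=\int_{B_r(x)}\rho$.
Since $R$ is Lipschitz and $|\nu(x)\cdot(x-y)|\le C|x-y|^2$, the tangential gradient satisfies
\[
\nabla\log\rho(x)=-6\int\frac{x-y}{|x-y|^2}\rho(y)\,d\sigma(y)+O(\bar M).
\]
Let $X$ be a smooth vector field on $\RR^4$, and let $\dv X$ be the trace of $DX$ on the
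tangent space of $\bd$. The divergence of the tangential part $X^\top$ is $\dv X+O(|X|)$.
Integrating the divergence of $\rho X^\top$ and symmetrizing in $x$ and $y$, we obtain
\begin{equation}\label{poh}
\left|\int\rho\,\dv X-3\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\rho(x)\rho(y)\right|
\le C\bar M\int|X|\rho .
\end{equation}

\begin{lemma}\label{frost}
For all $x\in\bd$ and $r>0$,
\[
M_x(r)\le\int\min\Bigl\{1,\frac r{|y-x|}\Bigr\}\rho(y)\,d\sigma(y)\le C(1+\bar M\sqrt r).
\]
\end{lemma}
\begin{proof}
Let $S=\sup_{x,r}M_x(r)/(1+\bar M\sqrt r)$, which is finite. The integral in the statement is
at most $\sum_{k\ge0}2^{1-k}M_x(2^kr)\le CS(1+\bar M\sqrt r)$. It remains to bound $S$.

Put $x$ at the origin and use \eqref{poh} with $X(y)=y/\sqrt{r^2+|y|^2}$. Then $|X|\le1$ and
$0\le DX\le(r^2+|y|^2)^{-1/2}$ on $\RR^4$, while $DX\ge2^{-3/2}/r$ for $|y|\le r$. So the kernel
of the double integral is nonnegative everywhere, and is at least $2^{-3/2}/r$ on
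$B_r(x)\times B_r(x)$. Multiplying by $r$, we get
\[
M_x(r)^2\le CS(1+\bar M\sqrt r)+C\bar M^2r\le C(S+1)(1+\bar M\sqrt r)^2 .
\]
Hence $S^2\le C(S+1)$.
\end{proof}

Set $r_0=r_*\bar M^{-2}$ and $K^{(s)}=-6\log\max\{|x-y|,s\}+R$. Define
\[
\bar w=K^{(r_0)}\rho,\qquad
\ell(x)=\min\bigl\{r_0,\ \inf\{s:M_x(s)\ge\tfrac34\}\bigr\}.
\]
The function $\ell$ is positive and $1$-Lipschitz. By Lemma~\ref{frost},
$|\nabla\bar w|\le C/r_0$. For $s\ge r_0$ we have
$\bar w(x)-K^{(s)}\rho(x)=6\int_{r_0}^sM_x(t)\,dt/t$. So the same lemma gives
\begin{equation}\label{wbar}
\bar w\le K^{(s)}\rho+C\log\bar M+C\bar M\sqrt s\quad(0<s\le1),\qquad |\bar w|\le C\bar M .
\end{equation}

\begin{lemma}\label{dini}
There is $\theta=\theta(\Omega,h)\in(0,\frac1{10})$ such that, with $r_1=\theta r_0$, every
solution satisfies, for all $x\in\bd$,
\begin{equation}\label{two}
M_x(10r_1)\le\frac54,\qquad
\rho(x)\asymp\ep e^{\bar w(x)}\Bigl(\frac{r_0}{\ell(x)}\Bigr)^6 .
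\end{equation}
\end{lemma}
\begin{proof}
Put $x$ at the origin, let $s\le r_0$, and use \eqref{poh} with $X(y)=\chi(|y|/s)y$. On $B_s(x)$
we have $\dv X=3$, and the kernel of the double integral equals $1$ on $B_s(x)\times B_s(x)$.
At a pair $(y,z)$ with $|y|\ge\max\{s,|z|\}$, the kernel is $O(s/|y|)$, and it vanishes unless
$|z|<2s$. Since $M_x(2s)\le C$ by Lemma~\ref{frost},
\[
|M_x(s)^2-M_x(s)|\le C\int_{|y|\ge s}\frac s{|y|}\rho(y)\,d\sigma(y)+C\bar Ms .
\]
Integrating against $ds/s$ and using Lemma~\ref{frost} again, we obtain
\begin{equation}\label{dinieq}
\int_0^{r_0}|M_x(s)^2-M_x(s)|\,\frac{ds}s
\le C\int\min\Bigl\{1,\frac{r_0}{|y|}\Bigr\}\rho(y)\,d\sigma(y)+C\le C .
\end{equation}
If $M_x(r)>\frac54$ with $r<r_0$, the left side is at least $\frac5{16}\log(r_0/r)$. This
proves the first assertion.

For $s<\ell(x)$ we have $M_x\le4|M_x^2-M_x|$. For $\ell(x)<s<r_0$ we have
$|M_x-1|\le\frac43|M_x^2-M_x|$. So \eqref{dinieq} gives
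\[
K\rho(x)-\bar w(x)=6\int_0^{r_0}M_x(s)\,\frac{ds}s=6\log\frac{r_0}{\ell(x)}+O(1).
\]
The second assertion now follows from \eqref{eq}.
\end{proof}

\subsection{Decomposition into bubbles}
For a given solution we now put $\tau=\ep\exp(\max\{0,\max\bar w\})$.

\begin{proposition}\label{class}
Let $\ep$ be small and $\tau\le e^{-\sqrt\Lambda}$. Then $u$ is the small solution or an
$m$-bubble solution. In the latter case $|\xi_i-\xi_j|\ge8r_1$ for $i\ne j$, and
\[
|M-m|+\err(u,\xi)\le\bar M^C\Lambda\tau^{1/3},\qquad |\nabla F_m(\xi)|\le\bar M^C\tau^{1/6}.
\]
\end{proposition}
\begin{proof}
By Theorem~\ref{T1}(ii), $\bar M\le C\Lambda$. So $r_1\ge c\Lambda^{-2}$, which is much larger
than any fixed positive power of $\tau$.

\emph{Step 1: location of the bubbles.}
If $\ell(x)<r_0$, the closed ball of radius $\ell(x)$ about $x$ has mass at least $\frac34$.
By \eqref{two}, two such balls inside a ball of radius $10r_1$ must meet. Thus
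\begin{equation}\label{meet}
|x-x'|\le\ell(x)+\ell(x')\qquad\text{if }\ell(x)<10r_1\text{ and }|x-x'|+\ell(x')<10r_1 .
\end{equation}
Let $\Sigma=\{\ell\le\tau^{1/7}\}$. By \eqref{meet}, $\Sigma$ splits into $m\ge0$ compact
clusters of diameter at most $2\tau^{1/7}$, at mutual distances greater than $9r_1$. Clearly
$m\le\frac43M$. By \eqref{two}, $\rho\le C\tau\ell^{-6}$. If $\ell(x)<r_1$, the ball $B_{r_1}(x)$
has mass at least $\frac34$, so it contains a point of $\Sigma$. Therefore $\ell\ge r_1$ and
$\rho\le C\tau$ at distance at least $r_1$ from $\Sigma$. If $m=0$, then $u$ is the small solution.

Assume $m\ge1$, and let $p_i$ minimize $\ell$ on the $i$th cluster. For $x\in B_{4r_1}(p_i)$ we
have $\ell(p_i)\le\ell(x)\le\ell(p_i)+|x-p_i|$. By \eqref{meet}, also $|x-p_i|\le2\ell(x)$. The
oscillation of $\bar w$ on this ball is bounded, so \eqref{two} gives
\[
\rho(x)\asymp\frac{a_i}{(\ell(p_i)+|x-p_i|)^6}\quad\text{on }B_{4r_1}(p_i),\qquad
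a_i=\ep r_0^6e^{\bar w(p_i)} .
\]
The mass of this ball lies in $[\frac34,\frac54]$, so $a_i\asymp\ell(p_i)^3$. Let $\xi_i$ be a
maximum point of $\rho$ in the ball; it lies within $C\ell(p_i)$ of $p_i$. Define $\lambda_i$ by
$\rho(\xi_i)=q_0(0)\lambda_i^{-3}$. Then $|\xi_i-\xi_j|\ge8r_1$ and
\begin{equation}\label{comp}
\rho\asymp q_{\lambda_i,\xi_i}\ \text{ on }B_{3r_1}(\xi_i),\qquad
\rho\le C\tau\ \text{ outside }\bigcup_iB_{r_1}(\xi_i),\qquad
e^{-C\Lambda}\le\lambda_i^3\le C\tau .
\end{equation}

\emph{Step 2: the profile.} We claim that
\begin{equation}\label{rate}
\Bigl|\log\frac{\rho(x)}{q_{\lambda_i,\xi_i}(x)}\Bigr|\le C\,\frac{|x-\xi_i|}{r_1}
\qquad\text{on }B_{r_1}(\xi_i).
\end{equation}
Drop the index $i$, let $\psi$ be the chart at $\xi_i$, and put $L=r_1/\lambda$. Define $\phi$ by
$\lambda^3\rho(\psi(\lambda y))=q_0e^\phi$ for $|y|\le L$, and $\phi=0$ elsewhere. Then
$|\phi|\le C$, $\phi(0)=0$ and $\nabla\phi(0)=0$. With $\mathscr Tf=\mathscr Kf-\mathscr Kf(0)$,
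we have
\begin{equation}\label{loc}
\phi=\mathscr T(e^\phi-1)+O(|y|/L)\qquad\text{for }|y|\le L .
\end{equation}
To see this, use \eqref{eq} to compute $\log\rho(\psi(\lambda y))-\log\rho(\xi_i)$, and subtract
$U=\mathscr T1$. The weight $h$ contributes $O(\lambda|y|)$. The mass outside
$\psi(\{|z|\le2r_1\})$ contributes $O(\lambda|y|/r_1)$, by Lemma~\ref{frost}. Inside this set,
the term $\widetilde R$ in \eqref{Rt} contributes $O(\lambda|y|)$. Finally,
\[
\Bigl|\log\frac{|y-z|}{|z|}\Bigr|\le|y|\Bigl(\frac1{|z|}+\frac1{|y-z|}\Bigr).
\]
So the area factor in \eqref{chart} contributes $O(\lambda^2|y|)$, and the range $|z|>L$
contributes $O(|y|L^{-4})$. This proves \eqref{loc}.

By \eqref{chart}, it suffices to show that $\eta=\sup_{0<|y|\le L}|\phi(y)|/|y|$ is $O(1/L)$.
Suppose instead that $\eta_nL_n\to\infty$ along a sequence with $\ep_n\to0$, so that
$L_n\to\infty$. Observe that for $|f|\le C(1+|y|)$ the functions $\nabla\mathscr Tf$ are
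uniformly Lipschitz and uniformly $O((1+|y|)^{-1})$. They therefore form a precompact family
for uniform convergence on $\RR^3$.

By \eqref{loc}, a subsequence of $\phi_n$ converges locally uniformly to a bounded solution of
$\phi=\mathscr T(e^\phi-1)$. Then $v=\frac13\log(2\pi^2q_0e^\phi)$ is a smooth solution of
$(-\Delta)^{3/2}v=2e^{3v}$ on $\RR^3$ with $e^{3v}\in L^1$ and $v=o(|y|^2)$. Every such solution
has the form $\log\bigl(2b/(1+b^2|y-y_0|^2)\bigr)$, by \cite[Theorem~4]{JMMX}; see also \cite{Xu}.
Since $q_0e^\phi$ attains its maximum $q_0(0)$ at $0$, we conclude that $\phi=0$.

Now let $f_n=(e^{\phi_n}-1)/\eta_n$, so that $|f_n|\le C|y|$. Along a subsequence,
$\nabla\mathscr Tf_n\to\nabla f$ uniformly, for some $f$ with $f(0)=0$. By \eqref{loc},
\[
\sup_{0<|y|\le L_n}\frac{|\phi_n(y)/\eta_n-f(y)|}{|y|}\to0 .
\]
Hence $f\not\equiv0$, $|f|\le|y|$ and $\nabla f(0)=0$. Since $\phi_n\to0$, also $f_n\to f$ locally
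uniformly, and $f=\mathscr Tf$. By Lemma~\ref{model}, $f$ is a combination of $z_0,\dots,z_3$.
The conditions at the origin force $f\equiv0$. This contradiction proves \eqref{rate}.

\emph{Step 3: the scales.} Let $\tilde q=\sum_iq_{\lambda_i,\xi_i}$. By \eqref{comp},
\eqref{rate} and \eqref{log},
\begin{equation}\label{L1}
\|\rho-\tilde q\|_1\le\bar M^C\tau^{1/3},\qquad
\|K\rho-K\tilde q\|_\infty\le\bar M^C\Lambda\tau^{1/3}.
\end{equation}
Evaluating \eqref{eq} at $\xi_i$ with Lemma~\ref{expand} gives
\[
\log\frac4{\pi^2}-3\log\lambda_i=\log(\ep h(\xi_i))-6\log\lambda_i+R_0(\xi_i)
+\sum_{j\ne i}K(\xi_i,\xi_j)+O(\bar M^C\Lambda\tau^{1/3}).
\]
By \eqref{scale}, this says that $|\log(\lambda_i/\delta_i)|\le\bar M^C\Lambda\tau^{1/3}$.
Using Lemma~\ref{expand} and $|\delta\partial_\delta q_{\delta,p}|\le3q_{\delta,p}$, we may
replace each $\lambda_i$ by $\delta_i$ in \eqref{L1}. This gives the bound on
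$|M-m|+\err(u,\xi)$. In particular $u$ is an $m$-bubble solution.

\emph{Step 4: the centers.} Fix $i$ and a unit tangent vector $e$ at $\xi_i$. Let
\[
X(x)=\chi(|x-\xi_i|/r_1)\bigl(e-(e\cdot\nu(x))\nu(x)\bigr),\qquad
k(x,y)=\tfrac12\bigl(X(x)\cdot\nabla_x+X(y)\cdot\nabla_y\bigr)K(x,y).
\]
Integrating the divergence of $\rho X$ gives
\begin{equation}\label{exact}
\int\rho\,(\dv X+X\cdot\nabla\log h)+\iint k(x,y)\rho(x)\rho(y)=0,
\end{equation}
and $|k|+|\dv X|\le C/r_1$. On $B_{r_1}(\xi_i)$ we have $e\cdot\nu(x)=O(|x-\xi_i|)$. Hence, on
this ball, $\dv X=O(|x-\xi_i|)$ and
\[
(X(x)-X(y))\cdot(x-y)=O\bigl((|x-\xi_i|+|y-\xi_i|)\,|x-y|^2\bigr).
\]
By Lemma~\ref{kernel}, on $B_{r_1}(\xi_j)\times B_{r_1}(\xi_l)$ we get
\[
|k(x,y)-k_{jl}|\le Cr_1^{-2}\bigl(|x-\xi_j|+|y-\xi_l|\bigr)^{1/2}.
\]
Here $k_{ii}=\frac12e\cdot\nabla R_0(\xi_i)$,
$k_{ij}=k_{ji}=\frac12e\cdot\nabla_xK(\xi_i,\xi_j)$ for $j\ne i$, and the other $k_{jl}$ are zero.
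In \eqref{exact}, replace $\rho$ by $\tilde q$ using \eqref{L1}, and note that
$\int|x-\xi_j|^{1/2}q_{\lambda_j,\xi_j}\le C\lambda_j^{1/2}$. We obtain
\[
e\cdot\nabla_{\xi_i}F_m(\xi)=e\cdot\nabla\log h(\xi_i)+\sum_{j,l}k_{jl}=O(\bar M^C\tau^{1/6}).
\qedhere
\]
\end{proof}

\subsection{The Morse index and the number of solutions}
We use the following result of Grigor'yan, Netrusov and Yau \cite[Theorem~1.1]{GNY}. Consider a
compact metric space in which every ball is covered by $N_0$ balls of half its radius, with a
non-atomic Radon measure of total mass $M\in(0,\infty)$. For each $k\ge1$ there are $k$ annuli
$\{s_i\le d(\cdot,x_i)<t_i\}$, each of measure at least $c(N_0)M/k$, whose doubles
$\{s_i/2\le d(\cdot,x_i)<2t_i\}$ are pairwise disjoint.

\begin{proposition}\label{index}
Every solution of \eqref{P} satisfies $M\le C(1+\ind(u))$.
\end{proposition}
\begin{proof}
Apply the quoted result to $\rho\,d\sigma$ on $\bd$ with the Euclidean distance. Let
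\[
f_i=\chi(|x-x_i|/t_i)-\chi(2|x-x_i|/s_i),
\]
omitting the second term if $s_i=0$. The $f_i$ have disjoint supports in $\bd$, and $f_i=1$ on
the $i$th annulus. By scaling, both terms are bounded in $H^2(\Omega)$, so $\|f_i\|_{H^{3/2}}\le C$.
Recall that
\[
\|f\|_{H^{3/2}}^2\asymp\|f\|_{H^1}^2+\iint\frac{|\nabla f(x)-\nabla f(y)|^2}{|x-y|^4}.
\]
For each pair $(x,y)$, at most two of the differences $\nabla f_i(x)-\nabla f_i(y)$ are nonzero.
Hence $f=\sum b_if_i$ satisfies $\|f\|_{H^{3/2}}^2\le C\sum b_i^2$. The second variation at $u$
in the direction $\mathcal Ef$ is
\[
\av{\mathcal Pf,f}-\beta\int\rho f^2\le\Bigl(C-\frac{cM}k\Bigr)\sum_{i=1}^kb_i^2 .
\]
So $\ind(u)\ge k$ whenever $k<cM/C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(i) By \eqref{wbar}, $\tau\le\ep e^{C\bar M}$. If $c_0$ is small, either hypothesis implies
$\tau\le\ep^{1/2}$; for the hypothesis on the index we use Proposition~\ref{index}.
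Now Proposition~\ref{class} applies. It gives $\bar M\le m+3$, and hence the stated bounds.

(ii) The first assertion is Lemma~\ref{limit}. For fixed $s$ the kernel $K^{(s)}$ is continuous,
so $\Lambda_n^{-1}K^{(s)}\rho_n$ converges uniformly to $K^{(s)}\mu\le K\mu$. Letting $n\to\infty$
and then $s\to0$ in \eqref{wbar} gives $\limsup\Lambda_n^{-1}\max\bar w_n\le\sup K\mu<1$.
So $\tau_n\le\ep_n^\alpha$ for some $\alpha>0$ and all large $n$, and Proposition~\ref{class} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We use the following facts from \cite[Theorems~1.2, 1.4, 1.5 and Corollary~1.6]{CCD}. Let $\xi^*$
be a nondegenerate critical point of $F_m$. For small $\ep$ there is a solution $u_{\ep,\xi^*}$ of
Morse index $4m-\ind D^2F_m(\xi^*)$, whose density converges weakly to the sum of the Dirac
masses at the points $\xi_i^*$. There is a neighborhood of $\xi^*$ with this property: for fixed
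$A$ and small $\ep$, any solution with $\|u-V_\xi\|_\infty\le A\ep^{1/3}\Lambda^2$ for some $\xi$
in the neighborhood equals $u_{\ep,\xi^*}$. For $h$ in a residual subset of the positive
functions in $C^5(\bd)$, all critical points of all the $F_m$ are nondegenerate.

The ansatz $V_\xi$ of \cite{CCD} is $\mathcal P^{-1}$ applied to the sum of the bubbles
$q_{\delta_i,\xi_i}$, written with the geodesic distance, cut off at a fixed radius and normalized
to have unit mass. These changes are $O(\delta_i^2)$ in $L^1$. So \eqref{log} gives
$\|\beta V_\xi-W_\xi\|_\infty=O(\ep^{2/3}\Lambda)$, locally uniformly on $\mathcal M_m$.

Theorem~\ref{T2}(i), applied to $u_{\ep,\xi^*}$, shows that every critical point lies in the
compact set $\{\min_{i\ne j}|\xi_i-\xi_j|\ge c_0m^{-2}\}$. The critical points are isolated, so
$\mathcal Z_m$ is finite. For small $\ep$, different elements of $\mathcal Z_m$ give different
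solutions, and these satisfy $|M-m|\le\frac12$.

Conversely, let $u$ be a solution with $|M-m|\le\frac12$. By Theorem~\ref{T2}(i) it is an
$m$-bubble solution. Its centers $\xi$ lie in the same compact set, and
$\nabla F_m(\xi)=O(\ep^{1/6})$. For small $\ep$, a permutation of $\xi$ therefore lies in the
uniqueness neighborhood of a fixed representative $\xi^*$ of some element of $\mathcal Z_m$.
Moreover $\|u-V_\xi\|_\infty=O(\ep^{1/3}\Lambda)$. Hence $u=u_{\ep,\xi^*}$.

Finally, a solution of index $k\ge1$ is not the small solution, and it has mass at most $C(1+k)$
by Proposition~\ref{index}. For small $\ep$ it is thus one of the solutions $u_{\ep,\xi^*}$, with
$m$ bounded in terms of $k$. The index formula forces $m\le k\le4m$ and gives the stated count.
\end{proof}

\end{document}
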